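\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SUd}{\SU(d,1)}
\newcommand{\herm}[2]{(#1\,|\,#2)}

\title{Lifting arithmetic subgroups of $\SUd$\\ by Poisson summation}
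\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hill, and independently Stover and Toledo, showed that a cocompact arithmetic subgroup of $\SUd$ of the first kind virtually lifts to every connected finite cover of $\SUd$. We give a direct proof, which needs no Hodge theory, no automorphic representations and no non-vanishing theorem for $H^1$. We express the cocycle of the universal cover through an inner product of two explicit Schwartz functions, and approximate this integral by Riemann sums. The same proof applies to groups with cusps.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

\subsection{Some history}

The fundamental group of $\SUd$ is $\Z$, so $\SUd$ has one connected covering group of each degree $n$. A subgroup is said to \emph{lift} to this cover if it is the isomorphic image of a subgroup of the cover. Modular forms of weight $\frac1n$ lead to the following problem.

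\begin{quote}
\textbf{Question.} Which arithmetic subgroups of $\SUd$ lift to any given connected finite cover, after passing to a subgroup of finite index?
\end{quote}

For $d=1$ all of them do, by work of Petersson \cite{Petersson}. On the other hand, Deligne \cite{Deligne} showed that the congruence subgroup property prevents lifting when $n>2$. For $d\ge2$ the known positive results concern the groups of the first kind, which are defined below.

\paragraph{Cocompact groups.}
These were treated in 2021 by Hill \cite{Hill1} and by Stover and Toledo \cite{ST2}. Both proofs show that, on a subgroup of finite index, the K\"ahler class is a sum of cup products of classes of degree one. Hill starts from Kazhdan's theorem that $H^1$ is non-zero at some congruence level \cite{Kazhdan}, \cite[Chapter VIII]{BW}. He then applies Poincar\'e duality, the hard Lefschetz theorem, strong approximation, and the decomposition of cohomology into automorphic representations. Stover and Toledo, in an argument which they attribute to Bergeron, use Kudla--Millson theory and the work of Bergeron, Millson and Moeglin \cite{BMM}.

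\paragraph{Groups with cusps.}
The Eisenstein--Picard group in $\SU(2,1)$ was handled in \cite{ST1} and \cite{Hill1}, and the result is predicted for all groups with cusps in \cite{Hill1} and \cite[\S3.2.3]{Stover}. Hill proved it under the hypothesis that the first inner cohomology is non-zero \cite{Hill2}. He recently verified that hypothesis for $d=2$, using Rogawski's endoscopic classification \cite{Hill3}.

\subsection{Statement of results}

Let $E$ be a CM field of degree $2r$ over $\Q$, and let $J\in M_{d+1}(E)$ be Hermitian, with $d\ge1$. Suppose that $J$ has signature $(d,1)$ at one conjugate pair of embeddings $E\to\C$, and is definite at the remaining ones. An embedding from the first pair makes
\[
	\Gamma_J=\{g\in\SL_{d+1}(\cO_E):\bar g^tJg=J\}
\]
a subgroup of $\SUd$. The arithmetic groups \emph{of the first kind} are the subgroups of $\SUd$ commensurable with some $\Gamma_J$.

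\begin{theorem}\label{thm:main}
Suppose that $\Gamma\subset\SUd$ is arithmetic of the first kind, cocompact or not, and let $n\ge1$. Then some subgroup $\Gamma_n$ of finite index in $\Gamma$ lifts to the connected $n$-fold cover of $\SUd$.
\end{theorem}

\begin{corollary}\label{cor:main}
The group $\Gamma_n$ carries a multiplier system of weight $\frac1n$. The preimage of $\Gamma$ in every connected cover of $\SUd$, including the universal cover, is residually finite.
\end{corollary}

In the cocompact case these statements are Theorems 1--3 of \cite{Hill1}. We know of no earlier proof which covers all groups with cusps when $d\ge3$.

The universal cover is described by the real $2$-cocycle
\begin{equation}\label{eqn:sigma}
	\sigma(g,h)=\arg\frac{D(gh)}{D(g)D(h)}\in\left(-\frac\pi2,\frac\pi2\right),
\end{equation}
where $D(g)$ is the bottom right entry of $g$ in the coordinates of Section~\ref{sec:background}. Call a function $\beta(g,h)$ \emph{biadditive} if it is a homomorphism to $\R$ in each variable. As in the earlier proofs, the theorem reduces to a statement about $\sigma$.

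\begin{lemma}\label{lem:key}
For $\Gamma$ as in Theorem~\ref{thm:main}, there are a subgroup $\Gamma'$ of finite index, a biadditive function $\beta:\Gamma'\times\Gamma'\to\R$ and a function $\kappa:\Gamma'\to\R$ with
\[
	\sigma(g,h)=\beta(g,h)+\kappa(gh)-\kappa(g)-\kappa(h),\qquad g,h\in\Gamma'.
\]
\end{lemma}

The simplification lies in the proof of this lemma. We write $\sigma(g,h)=\im\langle b(g^{-1}),b(h)\rangle$ for an explicit $1$-cocycle $b$ with values in a Schwartz space. Sampling the functions $b(g)$ on finite grids gives $2$-cocycles $\sigma_N$ on a fixed subgroup of finite index. They converge to $\sigma$ because Riemann sums converge, and Poisson summation shows that each is biadditive on a further subgroup of finite index. Since $H^2$ is finite-dimensional, the class of $\sigma$ is a linear combination of finitely many of them.

Section~\ref{sec:background} fixes notation and states the standard facts that we use. Section~\ref{sec:thm} deduces the theorem from Lemma~\ref{lem:key}, and Section~\ref{sec:lemma} proves the lemma.

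\paragraph{Remarks.}
\begin{enumerate}
\item
Besides the textbook material in Section~\ref{sec:Mp}, we quote two results. Finitely generated nilpotent groups are residually finite \cite{Hirsch}, and arithmetic groups are finitely presented \cite[Chapter 4]{PR}. The second is elementary for cocompact groups.

\item
Several ideas are borrowed. The reduction to cup products is from \cite{ST1,Hill1}, and the use of a nilpotent quotient in Section~\ref{sec:thm} is from \cite{ST1}. The idea of obtaining classes in $H^1$ by applying theta distributions to the Weil representation is Kazhdan's \cite{Kazhdan}; see also \cite{Shimura,BW}. The form $d\Phi$ below is a version of the holomorphic $1$-form used in that theory (compare \cite{Anderson,BMM}), and $\Phi$ is a model of the classical isometric embedding of the ball in Hilbert space \cite{Calabi}. The representations $\rho_N$ are the usual finite Weil representations. What we add is the limit $\sigma_N\to\sigma$, which produces the cup product relation directly.

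\item
The metaplectic group and Poisson summation already enter the proof of Kazhdan's theorem, which is the first of the inputs to \cite{Hill1}. Here the virtual non-vanishing of $H^1$ is a consequence. Indeed, if $\Gamma$ is cocompact then $\sigma$ is non-zero in $H^2(\Gamma',\R)$, being a non-zero multiple of the K\"ahler class. Hence $\beta\ne0$, and so $H^1(\Gamma',\R)\neq0$.
\end{enumerate}

\section{Background}\label{sec:background}

Let $G=\SU(m-1,1)$ with $m\ge2$. We shall need both $m=d+1$ and $m=r(d+1)$. We take the Hermitian form on $\C^m$ to be
\[
	\herm vw=v_1\bar w_1+\dots+v_{m-1}\bar w_{m-1}-v_m\bar w_m .
\]
A dot will always denote the standard bilinear product.

Let $\cH$ be the open unit ball in $\C^{m-1}$, and for $\tau\in\cH$ let $\hat\tau\in\C^m$ be the column vector $(\tau,1)$. The equation
\[
	g\hat\tau=j(g,\tau)\,\widehat{g\tau}
\]
defines the action of $G$ on $\cH$ and the automorphy factor $j$. It gives $j(gh,\tau)=j(g,h\tau)j(h,\tau)$ and $j(g,0)=D(g)$. From $\herm{g\hat\tau}{g\hat\tau}=\herm{\hat\tau}{\hat\tau}$ and $j(g,\tau)=-\herm{\hat\tau}{g^{-1}\hat0}$ we obtain
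\begin{equation}\label{eqn:j}
	1-|g\tau|^2=\frac{1-|\tau|^2}{|j(g,\tau)|^2},
	\qquad
	j(g,\tau)=D(g)\left(1-\tau\cdot\overline{g^{-1}0}\right).
\end{equation}
The last factor has positive real part. So the function \eqref{eqn:sigma} is given by
\begin{equation}\label{eqn:sigma2}
	\sigma(g,h)=\im\log\left(1-h0\cdot\overline{g^{-1}0}\right),
\end{equation}
with the principal branch of the logarithm.

\subsection{The universal cover and multiplier systems}\label{sec:cover}

Let $\tilde G$ be the group of pairs $(g,l)$, where $g\in G$ and $l$ is a holomorphic logarithm of $j(g,-)$. The product is $(g,l)(h,l')=(gh,l\circ h+l')$. The logarithm is determined by $t=\im l(0)$, so by \eqref{eqn:j} and \eqref{eqn:sigma2} we may write
\[
	\tilde G=\left\{(g,t)\in G\times\R: e^{it}=\frac{D(g)}{|D(g)|}\right\},
	\qquad
	(g,t)(h,u)=(gh,\,t+u+\sigma(g,h)).
\]
This is a covering group of $G$ with kernel $2\pi\Z$. It is connected, since the path $t\mapsto(\diag(e^{-it},1,\dots,1,e^{it}),t)$ passes through every element of the kernel. As $\pi_1(G)=\Z$, it is the universal cover. Reading $t$ modulo $2\pi n$ gives the connected $n$-fold cover.

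A lift of a subgroup to the $n$-fold cover assigns to each of its elements $g$ a logarithm $l_g$, defined modulo $2\pi in$. The function $\ell(g,\tau)=\exp(l_g(\tau)/n)$ is then holomorphic in $\tau$, and satisfies $\ell^n=j$ and $\ell(gh,\tau)=\ell(g,h\tau)\ell(h,\tau)$. In other words, it is a \emph{multiplier system of weight $\frac1n$}.

\subsection{The metaplectic group}\label{sec:Mp}

Let $\cS\subset L^2(\R^m)$ be the Schwartz space. Inner products $\langle\ ,\ \rangle$ are linear in the first variable. Let $W$ be the real span of the $2m$ operators $\partial/\partial x_k$ and $2\pi ix_k$ on $\cS$. These operators are a symplectic basis for the form $\omega$ defined by $XY-YX=2\pi i\,\omega(X,Y)$, and we use them to identify $\Sp(W)$ with $\Sp_{2m}(\R)$. For a real symmetric matrix $B$, put
\[
	T_Bf(x)=e^{\pi i\,x\cdot Bx}f(x),
	\qquad\text{and let}\qquad
	\cF f(\xi)=\int_{\R^m}f(x)e^{-2\pi i\,x\cdot\xi}\,dx .
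\]
We need three classical facts.

\begin{enumerate}
\item[(A)]
There is a group $\Mp$ of unitary operators on $L^2(\R^m)$, preserving $\cS$ and normalizing $W$, such that conjugation gives a surjection $\Mp\to\Sp(W)$ with kernel $\{\pm1\}$. Up to eighth roots of unity, $\cF$ and the $T_B$ belong to $\Mp$. See \cite{Weil} or \cite[Chapter 4]{Folland}.

\item[(B)]
The matrices $\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}I&0\\ -B&I\end{smallmatrix}\right)$, with $B$ integral and symmetric, generate $\Sp_{2m}(\Z)$ \cite[\S3]{Klingen}. These are the matrices by which $\cF$ and $T_B$ act on $W$. Thus the preimage of $\Sp_{2m}(\Z)$ in $\Mp$ lies in the group $M$ generated by $\cF$, the $T_B$ with $B$ integral, and the eighth roots of unity.

\item[(C)]
Expansion in Hermite functions identifies $L^2(\R^m)$ with the Hilbert space of power series in $z_1,\dots,z_m$ having the orthonormal basis $z^\alpha/\sqrt{\alpha!}$. A series lies in $\cS$ exactly when its coefficients in this basis decay faster than every power of $|\alpha|$. The space $W$ becomes the real span of the operators $z_k-\partial_k$ and $i(z_k+\partial_k)$, where $\partial_k=\partial/\partial z_k$. See \cite[\S\S1.6--1.7]{Folland} and \cite[Appendix to \S V.3]{RS}.
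\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

Here we take Lemma~\ref{lem:key} for granted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma'$, $\beta$ and $\kappa$ be as in the lemma, and note that $\kappa(1)=0$. The function $\beta$ factors through the abelianization $A$ of $\Gamma'$ in each variable. The rule
\[
	(a,t)(a',t')=(a+a',\,t+t'+\beta(a,a'))
\]
makes $A\times(\R/2\pi n\Z)$ a central extension of $A$, and hence a nilpotent group.

Let $\Delta$ be the preimage of $\Gamma'$ in the $n$-fold cover. The lemma says that $(g,t)\mapsto([g],t-\kappa(g))$ is a homomorphism from $\Delta$ to this nilpotent group. It is injective on the finite kernel $Z$ of $\Delta\to\Gamma'$. Its image is finitely generated and nilpotent, and therefore residually finite. Hence $\Delta$ has a subgroup of finite index which meets $Z$ trivially. That subgroup maps isomorphically onto a subgroup $\Gamma_n$ of finite index in $\Gamma'$.
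\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The multiplier system is the one described in Section~\ref{sec:cover}. The group $\Gamma$ is residually finite, being commensurable with a subgroup of $\SL_{d+1}(\cO_E)$. Its preimage in the $n$-fold cover contains a copy of $\Gamma_n$ with finite index, so it too is residually finite. The preimage in the universal cover embeds in the product of these groups over all $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

\subsection{The cocycle as an inner product}

\begin{lemma}\label{lem:b}
There are a homomorphism $g\mapsto U_g$ from $G$ to $\Mp$ and a map $b:G\to\cS$ such that
\[
	b(gh)=b(g)+U_gb(h),
	\qquad
	\sigma(g,h)=\im\langle b(g^{-1}),b(h)\rangle .
\]
Moreover $U_gX(v)U_g^{-1}=X(gv)$, where $X:\C^m\to W$ is a real linear isomorphism satisfying $\omega(X(v),X(w))=\frac1\pi\im\herm vw$.
\end{lemma}

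\begin{proof}
We work in the model (C), and write $z=(z_1,\dots,z_{m-1})$ and $y=z_m$. For $v\in\C^m$ put
\[
	a(v)=\sum_{k<m}v_kz_k-v_m\partial_y,
	\qquad
	a^*(v)=\sum_{k<m}\bar v_k\partial_k-\bar v_my,
	\qquad
	X(v)=a(v)-a^*(v).
\]
By (C), $X$ is an isomorphism onto $W$. The $a(v)$ commute with one another, as do the $a^*(v)$, and $[a^*(w),a(v)]=\herm vw$. This gives the formula for $\omega$, so $X$ identifies $G$ with a subgroup of $\Sp(W)$. Let $U\in\Mp$ lie over $g\in G$. Taking the parts of $UX(v)U^{-1}=X(gv)$ which are linear and antilinear in $v$, we get
\begin{equation}\label{eqn:conj}
	Ua(v)U^{-1}=a(gv),\qquad Ua^*(v)U^{-1}=a^*(gv).
\end{equation}

For $\tau\in\cH$ define
\[
	\phi_\tau=e^{y\,\tau\cdot z},
	\qquad
	\Phi_\tau=\frac{e^{y\,\tau\cdot z}-1}{y}
	=\sum_{p\ge1}\frac{y^{p-1}(\tau\cdot z)^p}{p!}.
\]
Since $\|y^p\|^2=p!$ and $\langle(\tau\cdot z)^p,(\tau'\cdot z)^p\rangle=p!\,(\tau\cdot\overline{\tau'})^p$, the $p$-th term of each series has norm at most $|\tau|^p$. So both series lie in $\cS$ and are holomorphic $L^2$-valued functions of $\tau$. Summing over $p$ gives
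\begin{equation}\label{eqn:norms}
	\|\phi_\tau\|^2=\frac1{1-|\tau|^2},
	\qquad
	\langle\Phi_\tau,\Phi_{\tau'}\rangle=-\log\left(1-\tau\cdot\overline{\tau'}\right).
\end{equation}
We set $b(g)=\Phi_{g0}$. The formula for $\sigma$ then follows from \eqref{eqn:sigma2}. It remains to choose $U_g$ and to check the cocycle relation.

The series $\phi_\tau$ is killed by $a(\hat\tau)$, and by $a^*(w)$ for all $w$ orthogonal to $\hat\tau$. These conditions on a series $f$ amount to $\partial_yf=(\tau\cdot z)f$ and $\partial_kf=\tau_kyf$ for $k<m$, so they determine $\phi_\tau$ up to a scalar. By \eqref{eqn:conj}, it follows that
\[
	U\phi_\tau=\chi\, j(g,\tau)^{-1}\phi_{g\tau}
\]
for some scalar $\chi$. Comparing constant terms shows that $\chi$ is holomorphic in $\tau$. Comparing norms, using \eqref{eqn:j} and \eqref{eqn:norms}, shows that $|\chi|=1$. Hence $\chi$ depends only on $U$. It is multiplicative by the cocycle relation for $j$, and $\chi(-1)=-1$. Thus $\chi^2$ is a character of the perfect group $G$, and so $\chi=\pm1$. We let $U_g$ be the unique element over $g$ with $\chi=1$. Then $g\mapsto U_g$ is a homomorphism.

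Finally, differentiation with respect to $\tau$ gives $d\Phi_\tau=(d\tau\cdot z)\phi_\tau=a(d\hat\tau)\phi_\tau$. Write $j=j(g,\tau)$. We have $g\,d\hat\tau=j\,d\widehat{g\tau}+\widehat{g\tau}\,dj$ and $a(\widehat{g\tau})\phi_{g\tau}=0$, so
\[
	U_g\,d\Phi_\tau
	=j^{-1}a(g\,d\hat\tau)\,\phi_{g\tau}
	=a(d\widehat{g\tau})\,\phi_{g\tau}
	=d(\Phi_{g\tau}).
\]
Therefore $\Phi_{g\tau}-U_g\Phi_\tau$ is independent of $\tau$. Its value at $\tau=0$ is $b(g)$, and its value at $\tau=h0$ is $b(gh)-U_gb(h)$.
\end{proof}

\subsection{Riemann sums}

For an even integer $N>0$, let $A_N=N^{-1}\Z^m/N\Z^m$, a group of order $N^{2m}$. Let $V_N$ be the space of functions $A_N\to\C$, with the inner product $N^{-m}\sum_xu(x)\overline{u'(x)}$. Define a surjective linear map
\[
	\Theta_N:\cS\to V_N,
	\qquad
	\Theta_Nf(x)=\sum_{\lambda\in\Z^m}f(x+N\lambda).
\]

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(i)]
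For $f,f'\in\cS$ we have $\langle\Theta_Nf,\Theta_Nf'\rangle\to\langle f,f'\rangle$ as $N\to\infty$.
\item[(ii)]
The group $M$ of \textup{(B)} has a unitary representation $\rho_N$ on $V_N$, with finite image, such that $\Theta_NU=\rho_N(U)\Theta_N$ for all $U\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Unfolding one of the sums gives
\[
	\langle\Theta_Nf,\Theta_Nf'\rangle
	=\sum_{\lambda\in\Z^m}N^{-m}\sum_{x\in N^{-1}\Z^m}f(x)\overline{f'(x+N\lambda)}.
\]
The term $\lambda=0$ is a Riemann sum for $\langle f,f'\rangle$. For $\lambda\neq0$, the inequality $N|\lambda|\le(1+|x|)(1+|x+N\lambda|)$ and the decay of $f$ and $f'$ give
\[
	|f(x)f'(x+N\lambda)|\ll(1+|x|)^{-m-1}(N|\lambda|)^{-m-1}.
\]
So the remaining terms contribute $O(N^{-m-1})$ in total.

(ii) Let $B$ be integral. As $N$ is even, $e^{\pi i\,x\cdot Bx}$ is a well-defined function on $A_N$, and $\Theta_N$ carries $T_B$ to multiplication by this function. For $\xi\in A_N$, Poisson summation gives
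\[
	\Theta_N\cF f(\xi)
	=N^{-m}\sum_{x\in N^{-1}\Z^m}f(x)e^{-2\pi i\,x\cdot\xi}
	=N^{-m}\sum_{x\in A_N}\Theta_Nf(x)\,e^{-2\pi i\,x\cdot\xi},
\]
so $\Theta_N$ carries $\cF$ to the unitary Fourier transform of $A_N$. Thus every generator of $M$ induces a unitary operator on the quotient $V_N$ of $\cS$, and this defines $\rho_N$.

Each of these operators has order dividing $2N^2$. Hence the determinant of every element of $\rho_N(M)$ is a $2N^2$-th root of unity, and $\rho_N(M)$ contains only finitely many scalars. The same operators normalize the finite group $P$ of all transformations
\[
	u(x)\mapsto\zeta\,e^{2\pi i\,x\cdot\xi}\,u(x+\eta),
	\qquad \xi,\eta\in A_N,\quad\zeta^{2N^2}=1.
\]
Indeed, the Fourier transform exchanges translations with multiplications by characters, and $\rho_N(T_B)$ conjugates a translation to an element of $P$. An operator which commutes with $P$ is multiplication by a translation invariant function, so it is a scalar. The homomorphism $\rho_N(M)\to\Aut(P)$ therefore has finite kernel, and $\rho_N(M)$ is finite.
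\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We are free to replace $\Gamma$ by a subgroup of finite index, so we assume that $\Gamma\subset\Gamma_J$.

We first use restriction of scalars to map $\Gamma$ into $M$, with $m=r(d+1)$. Choose embeddings $\iota_1,\dots,\iota_r:E\to\C$, one from each conjugate pair, with $\iota_r$ the one which embeds $\Gamma$ in $\SUd$. Choose $\delta\in E^\times$ with $\bar\delta=-\delta$, and put $t_k=2i\,\iota_k(\delta)\in\R^\times$. We fix the sign of $\delta$ so that $t_r>0$. Conjugating $\iota_k$ changes the sign of $t_k$ but not the signature of $\iota_k(J)$, so we may assume that $t_k\iota_k(J)$ is positive definite for $k<r$.

The Hermitian form $\bigoplus_kt_k\iota_k(J)$ on $\C^m$ now has signature $(m-1,1)$. After a change of basis in each summand it is the standard form, and $\Gamma$ becomes a group of block diagonal matrices in $G=\SU(m-1,1)$, the last block being the original matrix in $\SUd$. Bottom right entries are unchanged, and hence so is $\sigma$. The group $\Gamma$ preserves the lattice $L=\cO_E^{d+1}\subset\C^m$, and
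\[
	\im\herm vw=\Tr_{E/\Q}(\delta\,\bar w^tJv)\in\Q,\qquad v,w\in L.
\]
By Lemma~\ref{lem:b}, $\omega$ is rational on the $\Gamma$-invariant lattice $\sqrt\pi X(L)\subset W$. Choose a symplectic basis of the $\Q$-span of this lattice. The $\Z$-span of the basis is commensurable with $\sqrt\pi X(L)$, so after shrinking $\Gamma$ we may assume that it too is $\Gamma$-invariant. Let $S\in\Mp$ lie over the element of $\Sp(W)$ which takes this basis to the standard one. Then $SU_gS^{-1}$ lies over $\Sp_{2m}(\Z)$ for every $g\in\Gamma$, and so belongs to $M$.

The group $\Gamma$ is now fixed. For even $N$ and $g,h\in\Gamma$, put
\[
	\pi_N(g)=\rho_N(SU_gS^{-1}),
	\qquad
	b_N(g)=\Theta_NSb(g),
	\qquad
	\sigma_N(g,h)=\im\langle b_N(g^{-1}),b_N(h)\rangle .
\]
Since $S$ is unitary, Lemmas~\ref{lem:b} and~\ref{lem:theta}(i) show that $\sigma_N(g,h)\to\sigma(g,h)$ for all $g$ and $h$. By Lemma~\ref{lem:theta}(ii) we have $b_N(gh)=b_N(g)+\pi_N(g)b_N(h)$. In particular $b_N(g^{-1})=-\pi_N(g)^{-1}b_N(g)$, and so
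\[
	\sigma_N(g,h)=-\im\langle b_N(g),\pi_N(g)b_N(h)\rangle .
\]
This is the cup product of the $1$-cocycle $b_N$ with itself under an invariant real bilinear form, so it is a $2$-cocycle on $\Gamma$. On $\ker\pi_N$, which has finite index, $b_N$ is a homomorphism and $\sigma_N$ is biadditive.

As $\Gamma$ is finitely presented, $H_2(\Gamma,\R)$ and $H^2(\Gamma,\R)$ are dual vector spaces of finite dimension. A $2$-cycle is a finite linear combination of pairs $(g,h)$, so if every $\sigma_N$ vanishes on it then so does $\sigma$. By duality, the class of $\sigma$ lies in the span of the classes of the $\sigma_N$. Thus $\sigma$ is cohomologous to a finite sum
\[
	\beta=c_1\sigma_{N_1}+\dots+c_s\sigma_{N_s},\qquad c_k\in\R,
\]
and $\beta$ is biadditive on the subgroup $\Gamma'=\ker\pi_{N_1}\cap\dots\cap\ker\pi_{N_s}$, which has finite index.
\end{proof}

\end{document}
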